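\documentclass[10pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gfd}{\mathrm{gfd}}
\newcommand{\wH}{\widehat{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

\begin{document}

\title{Good filtrations and the cohomology of higher Frobenius kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a reductive group in characteristic $p>0$, let $G_r$ be its $r$-th Frobenius kernel, and let $\nabla(\lambda)$ be an induced module. A conjecture of Donkin predicts that all the $G$-modules $H^i(G_r,\nabla(\lambda))^{(-r)}$ have good filtrations. We disprove it for every prime $p$ and every $r\geq 2$. It fails for $\SL_n$ as soon as $n\geq 28$ if $p=2$, and as soon as $n\geq p(6p+11)$ if $p$ is odd. Moreover, the largest good filtration dimension of these modules grows at least linearly with $n$. The same holds for the other simply connected classical groups of large rank.
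\end{abstract}

\section{Introduction}

Given a reductive group $G$ in characteristic $p>0$ and a $G$-module $N$, the cohomology $H^i(G_r,N)$ of the $r$-th Frobenius kernel is the $r$-th Frobenius twist of a $G$-module $H^i(G_r,N)^{(-r)}$. A basic problem is to decide when this module has a good filtration, that is, a filtration by induced modules $\nabla(\nu)$. When it does for all $i$, the spectral sequence which computes $\Ext_G^\bullet(\Delta(\nu)^{(r)},N)$ from $G_r$-cohomology collapses. Donkin \cite{D} conjectured that this happens whenever $N$ has a good filtration. Van der Kallen \cite{K} found a counterexample in that generality. The case in which $N$ is itself an induced module has remained open:
\begin{equation}\tag{D}\label{eqD}
H^i(G_r,\nabla(\lambda))^{(-r)} \text{ has a good filtration for all $i$, all $r$ and all dominant $\lambda$.}
\end{equation}
This is the form of Donkin's conjecture which enters the study of the cohomology of finite groups of Lie type (see \cite[Section 3.1]{BNP3} and \cite{BNP4}). It is known for $r=1$ when $p$ exceeds the Coxeter number (\cite{AJ}, \cite{KLT}). For arbitrary $r$ it is known in degrees $i\leq 2$ (\cite{J2}, \cite{BNP1}, \cite{BNP2}, \cite{W}), in degree $3$ under mild restrictions on $p$ (\cite{BNP5}), and for $G=\SL_2$ (\cite{N}).

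In this paper we show that (\ref{eqD}) is false for every $p$ and every $r\geq 2$. The failure can be arbitrarily large. For $g\geq 1$ put
\begin{equation}\label{eqRank}
n(2,g)=16g+12, \qquad n(p,g)=p(6gp+11)\quad\text{for odd } p .
\end{equation}
We prove that for $G=\SL_n$ with $n\geq n(p,g)$ and for each $r\geq 2$, one of the modules in (\ref{eqD}) has good filtration dimension at least $g$. The proof does not compute these modules. Instead we show that (\ref{eqD}) for $G_r$ would imply the analogous statement for the first Frobenius kernel of $\GL_3$, with $\nabla(\lambda)$ replaced by its tensor product with many symmetric powers. Such tensor factors move Tate cohomology from negative to positive degrees, and in negative degrees one finds Weyl modules. In all our examples $p$ is smaller than the Coxeter number. We make no claim about larger primes or about $r=1$.

The text is organized in the following way. Section \ref{secPrel} collects the facts on good filtrations, Frobenius kernels and polynomial modules which we need. In Section \ref{secAdm} we extend property (\ref{eqD}) to complexes and show that it is preserved by two operations, one lowering the rank and one lowering $r$. This leads to the reduction mentioned above, Theorem \ref{thmRed}. Its proof uses the Steinberg component of the cohomology of a unipotent radical, an idea which we take from Bendel, Nakano, Parshall and Pillen \cite{BNPP}. Section \ref{secCounter} contains the computation for $\GL_3$ and the main result, Theorem \ref{thmMain}.

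\section{Preliminaries}\label{secPrel}

\subsection{Good filtrations}
The ground field $k$ is algebraically closed of characteristic $p>0$. Reductive groups are connected and split over $\mathbb F_p$, and all modules are rational. We follow the conventions of \cite{J1}. In particular the Borel subgroup $B$ corresponds to the negative roots, so that for $\GL_n$ it consists of lower triangular matrices. For a dominant weight $\lambda$ we have the induced module $\nabla(\lambda)=\ind_B^G\lambda$ and the Weyl module $\Delta(\lambda)$. We add the group as a subscript when necessary. All parabolic subgroups $P=L\ltimes U$ contain $B$, the Levi factor $L$ is the standard one, and $L$-modules are regarded as $P$-modules with trivial action of $U$. We write $\fu=\mathrm{Lie}\,U$.

The \textit{good filtration dimension} $\gfd(N)$ of a finite-dimensional $G$-module (\cite{FP}) is the least $d\geq0$ such that $\Ext^a_G(\Delta(\nu),N)=0$ for all $a>d$ and all dominant $\nu$. We use the following properties.
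\begin{itemize}
\item $N$ has a good filtration if and only if $\gfd(N)=0$. In that case $H^a(G,N)=0$ for $a>0$ (\cite[II.4.16]{J1}).
\item Tensor products of modules with good filtrations have good filtrations (\cite{M}).
\item For vector spaces $A$ and $C$, each symmetric power $S^j(A\otimes C^*)$ has a good filtration over $\GL(A)\times\GL(C)$ (\cite{ABW}).
\item If $\lambda$ is dominant for $G$, then $\ind_P^G\nabla_L(\lambda)=\nabla(\lambda)$ and $R^a\ind_P^G\nabla_L(\lambda)=0$ for $a>0$ (Kempf's theorem, \cite[II.4.5]{J1}).
\item $\gfd(N)$ is unchanged by restriction to the derived group $G'$. Indeed, $\Ext^a_{G'}(\Delta(\nu),N)=\bigoplus_\chi\Ext^a_G(\Delta(\nu+\chi),N)$, where $\chi$ runs over the characters of $G$.
\end{itemize}

\subsection{Cohomology of Frobenius kernels}
Unless stated otherwise, a \textit{complex} is a bounded below complex of finite-dimensional modules. For a complex $Y$ of $H$-modules, $H^i(H,Y)$ denotes hypercohomology. It is computed by the normalized Hochschild complex $C^\bullet(H,Y)$, which is the total complex with terms $Y^b\otimes I_H^{\otimes a}$. Here $I_H\subset k[H]$ is the augmentation ideal. The terms are finite dimensional if $H$ is a finite group scheme. If $Y$ is a complex of $L\ltimes H$-modules, then $C^\bullet(H,Y)$ consists of $L$-modules, and for each subgroup scheme $K\subset L$
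\begin{equation}\label{eqHoch}
H^i(K\ltimes H,Y)\cong H^i(K,C^\bullet(H,Y)).
\end{equation}
These isomorphisms are compatible with restriction in $K$ and in $H$.

\begin{prop}\cite{AJ}, \cite[I.6.12, II.12.2]{J1}\label{propAJ}
Let $Y$ be a complex of $G$-modules and let $\lambda$ be dominant. There is a spectral sequence of $G$-modules
$$
R^a\ind_P^G\big(H^b(P_r,Y\otimes\nabla_L(\lambda))^{(-r)}\big)\Rightarrow H^{a+b}(G_r,Y\otimes\nabla(\lambda))^{(-r)}.
$$
\end{prop}

The references treat modules. The proof consists in deriving the isomorphism of functors $(\ind_P^G(-))^{G_r}\cong\ind_{P/P_r}^{G/G_r}((-)^{P_r})$ and using Kempf's theorem, and it applies to complexes without change.

\begin{prop}\cite[I.4.27, I.9.13--14]{J1}\label{propU}
Let $P=L\ltimes U$ be a parabolic subgroup of $\GL_n$.
\begin{itemize}
\item[(i)] If $p$ is odd, there is a spectral sequence of $L$-modules converging to $H^\bullet(U_1,k)$ whose first page is the sum of the modules $\Lambda^a\fu^*\otimes S^j(\fu^*)^{(1)}$, placed in total degree $a+2j$. It degenerates if $U$ is abelian.
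\item[(ii)] If $p=2$ and $U$ is abelian, then as an algebra with $L$-action
$$H^\bullet(U_r,k)=S\big(\fu^*\oplus\fu^{*(1)}\oplus\dots\oplus\fu^{*(r-1)}\big).$$
The generators have degree $1$, and $\fu^{*(i)}$ is represented by the $2^i$-th powers of the linear functions on $U$.
\end{itemize}
\end{prop}

Now let $L$ be a product of general linear groups, and let $\sigma$ be a weight with $\langle\sigma,\alpha^\vee\rangle=p-1$ for all simple roots $\alpha$ of $L$. The \textit{Steinberg module} $\St=\nabla_L(\sigma)$ is simple, projective and injective over $L_1$, and
\begin{equation}\label{eqAH}
\nabla_L(\sigma+p\eta)\cong\St\otimes\nabla_L(\eta)^{(1)}
\end{equation}
for dominant $\eta$ (\cite[II.3.19, II.10.2]{J1}). We attach to $\sigma$ the exact functor
$$
\sS(N)=\big((N\otimes\St)^{L_1}\big)^{(-1)}
$$
on $L$-modules. It satisfies $\sS(N\otimes E^{(1)})=\sS(N)\otimes E$. By Steinberg's tensor product theorem, it sends the simple modules $\St^*\otimes E^{(1)}$, with $E$ simple, to $E$, and it kills all other simple modules. Since $Y\otimes \St$ consists of injective $L_1$-modules for any complex $Y$, we have
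\begin{equation}\label{eqS}
H^i(L,Y\otimes\St)\cong H^i(L,\sS Y),\qquad
H^i(L_r,Y\otimes\St)^{(-r)}\cong H^i(L_{r-1},\sS Y)^{(1-r)}.
\end{equation}

\subsection{Polynomial modules}\label{secPol}
Let $A=k^m$. A $\GL(A)$-module is \textit{polynomial} if all its weights have non-negative entries. For $\mu\in\ZZ_{\geq0}^m$ put $S^\mu A=S^{\mu_1}A\otimes\dots\otimes S^{\mu_m}A$. These modules are injective in the category of polynomial modules, and every indecomposable injective is a direct summand of one of them. Contravariant duality fixes the simple modules, commutes with tensor products and Frobenius twists, and exchanges injective and projective polynomial modules (\cite{Gr}, \cite[II.A]{J1}).

We call a finite-dimensional polynomial module \textit{projective-injective} if it is both projective and injective in the polynomial category. Such a module has both a good filtration and a Weyl filtration.

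Let $\St_A=\nabla((p-1)(m-1,\dots,1,0))$. A simple module $\St_A\otimes E^{(1)}$ is polynomial exactly when $E$ is, as one sees from the last entry of the highest weight. Hence, if $\GL(A)$ is a factor of $L$ and the corresponding tensor factor of $\St^*$ is $\St_A$, then $\sS$ preserves the property of being polynomial over $\GL(A)$.

\begin{lemma}\label{lemmaPI}
Let $\mu\in\{0,\dots,p-1\}^m$. Define $J_0=S^\mu A$ and $J_{e+1}=\St_A\otimes J_e^{(1)}$. Then all $J_e$ are projective-injective.
\end{lemma}

\begin{proof}
Each $J_e$ is a tensor product of simple modules, so it is contravariantly self-dual. Thus it is projective if and only if it is injective. The module $J_0$ is injective. For $\St=\St_A^*$ we have $\Hom(J_{e+1},N)=\Hom(J_e,\sS N)$. So $J_{e+1}$ is projective if $J_e$ is.
\end{proof}

\section{Admissible complexes}\label{secAdm}

This section is devoted to the proof of Theorem \ref{thmRed}. From now on we fix an integer $g\geq1$.

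\begin{df}
A complex $Y$ of $G$-modules is $r$-admissible if
$$\gfd\big(H^i(G_r,Y\otimes\nabla(\lambda))^{(-r)}\big)<g$$
for all $i$ and all dominant $\lambda$.
\end{df}

For $g=1$, conjecture (\ref{eqD}) says that the trivial module $k$ is $r$-admissible. Admissibility is preserved by shifts, finite direct sums, direct summands and twists by characters of $G$. If $T'$ is a torus and $Y$ is $r$-admissible for $G\times T'$, then each $T'$-weight space of $Y$ is $r$-admissible for $G$. The next two propositions give less obvious operations.

\begin{prop}\label{propLevi}
Let $Y$ be $r$-admissible for $G$, and let $P=L\ltimes U$ be a parabolic subgroup. Then $C^\bullet(U_r,Y)$ is $r$-admissible for $L$. Equivalently, all the $L$-modules $H^i(P_r,Y\otimes\nabla_L(\lambda))^{(-r)}$ have good filtration dimension less than $g$.
\end{prop}

\begin{proof}
The two statements are equivalent by (\ref{eqHoch}). Fix $i$ and weights $\lambda,\nu$ which are dominant for $L$. Put $N^b=H^b(P_r,Y\otimes\nabla_L(\lambda))^{(-r)}$. These $P$-modules are finite dimensional, and they vanish for $b\ll0$.

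Choose a character $\chi$ of $L$ which is positive on the simple coroots outside $L$. It defines an ample line bundle on $G/P$. For large $c$ the weights $\lambda+cp^r\chi$ and $\nu+c\chi$ are dominant, and by Serre's theorem $R^a\ind_P^G(N^b\otimes c\chi)=0$ for $a>0$ and $b\leq i$. Proposition \ref{propAJ} then gives
$$
\ind_P^G(N^i\otimes c\chi)\cong H^i(G_r,Y\otimes\nabla(\lambda+cp^r\chi))^{(-r)}.
$$
Consequently, for $a\geq g$ and large $c$,
\begin{equation}\label{eqVan}
H^a(P,N^i\otimes c\chi\otimes\Delta(\nu+c\chi)^*)=\Ext_G^a\big(\Delta(\nu+c\chi),\ind_P^G(N^i\otimes c\chi)\big)=0 .
\end{equation}

We now pass to the limit in $c$, as is done for Borel subgroups in \cite{CPSK}. Let $P^+$ be the opposite parabolic subgroup. Then $\Delta(\nu+c\chi)^*$ is the space of sections of the vector bundle on $G/P^+$ attached to $\Delta_L(\nu)^*\otimes(-c\chi)$. The line bundle attached to $-\chi$ has a section which is a $P$-eigenvector of weight $-\chi$, and whose non-vanishing locus is the open orbit $P/L$. Inverting this section, we obtain an isomorphism of $P$-modules
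$$
\varinjlim_c\; c\chi\otimes\Delta(\nu+c\chi)^*\cong\ind_L^P\Delta_L(\nu)^*.
$$
Cohomology commutes with direct limits, and $\ind_L^P$ is exact because $P/L$ is affine. Hence (\ref{eqVan}) yields
$$\Ext^a_L(\Delta_L(\nu),N^i)=H^a(P,N^i\otimes\ind_L^P\Delta_L(\nu)^*)=0\quad\text{for } a\geq g. \qedhere$$
\end{proof}

\begin{prop}\label{propSt}
Let $L$ be a product of general linear groups and let $r\geq2$. If $Y$ is $r$-admissible for $L$, then $\sS Y$ is $(r-1)$-admissible.
\end{prop}

\begin{proof}
By (\ref{eqAH}) and (\ref{eqS}),
$$H^i(L_{r-1},\sS Y\otimes\nabla_L(\eta))^{(1-r)}\cong H^i(L_r,Y\otimes\nabla_L(\sigma+p\eta))^{(-r)}.\qedhere$$
\end{proof}

We can now formulate the reduction theorem.

\begin{thm}\label{thmRed}
Let $r\geq2$ and $m\geq1$. Put $n=pm$ if $p$ is odd, and $n=4m$ if $p=2$. Suppose that $k$ is $r$-admissible for $\GL_n$. Then $S^\mu(k^m)$ is $1$-admissible for $\GL_m$, for every $\mu\in\{0,\dots,p-1\}^m$.
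\end{thm}

The proof requires some notation, which we keep until the end of the section. Divide the standard basis $e_1,\dots,e_n$ into $p$ consecutive blocks of equal size, and let $A_1,\dots,A_p$ be their spans. Let $P=L\ltimes U$ be the parabolic subgroup with $L=\prod_i\GL(A_i)$. Then
$$
\fu^*=\bigoplus_{i<j}A_i\otimes A_j^*,\qquad\text{and we put}\qquad W=\bigoplus_{i=1}^{p-1}A_i\otimes A_{i+1}^*.
$$
The central cocharacter of $L$ which acts on $A_i$ with weight $-i$ grades every $L$-module. We call this grading the \textit{height}. Thus $A_i\otimes A_j^*$ has height $j-i$. The heights occurring in $S^t(\fu^*)$ are at least $t$, and the part of height $t$ is $S^tW$. In a $P$-module the vectors of height at most $h$ span a submodule, and $U$ acts trivially on the successive quotients.

Let $\rho=(n-1,\dots,1,0)$. Define $\sigma$ by requiring that the $i$-th block of $\sigma+\rho$ list, in decreasing order, the elements of $\{0,\dots,n-1\}$ which are congruent to $-i$ modulo $p$. Let $\ell$ be the number of pairs $a<b$ with $(\sigma+\rho)_a<(\sigma+\rho)_b$. We have $\langle\sigma,\alpha^\vee\rangle=p-1$ for the simple roots of $L$, and we let $\St$ and $\sS$ refer to this $\sigma$. The first block of $\sigma$ is $-(p-1)(0,1,2,\dots)$, so the first tensor factor of $\St^*$ is $\St_{A_1}$.

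Computations of the following kind are due to \cite[Chapters 4 and 7]{BNPP}. We include a proof of the case we need.

\begin{prop}\label{propU1}
As $L$-modules, $\sS H^{\ell+2j}(U_1,k)\cong S^j(\fu^*)$ for $j\geq0$. In all other degrees $\sS H^b(U_1,k)=0$.
\end{prop}

\begin{proof}
We first show that $\sS(\Lambda^a\fu^*)$ is $k$ for $a=\ell$ and zero otherwise. For this we must find the composition factors of $\Lambda^\bullet\fu$ with highest weight of the form $\sigma+p\eta$.

If $\nu$ is a sum of distinct negative roots, then $\nu+\rho$ is the score sequence of a tournament on $n$ vertices. Indeed, $\rho$ belongs to a transitive tournament, and each root reverses one edge. So the entries of $\nu+\rho$ lie in $\{0,\dots,n-1\}$, and $|\nu+\rho|\leq|\rho|$ in the Euclidean norm.

Suppose in addition that $\nu=\sigma+p\eta$ is dominant for $L$. The entries of $\nu+\rho$ then decrease strictly within each block, and entries in different blocks have different residues. Hence they are distinct, which forces $\nu=\sigma$. A tournament with distinct scores is transitive and is determined by its scores. The one with scores $\sigma+\rho$ has $\ell$ reversed edges, all between different blocks. Thus $\sigma$ occurs exactly once as a weight of $\Lambda^\bullet\fu$, in degree $\ell$. It is the highest weight of a composition factor, because an $L$-dominant weight $\nu$ above $\sigma$ in the order of $L$ satisfies $|\nu+\rho|>|\sigma+\rho|=|\rho|$. This proves the claim.

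For odd $p$, apply $\sS$ to the spectral sequence of Proposition \ref{propU}(i). The first page becomes $\bigoplus_jS^j(\fu^*)$, with $S^j(\fu^*)$ in degree $\ell+2j$, and it degenerates by parity. For $p=2$ the group $U$ is abelian, so $H^\bullet(U_1,k)=S(\fu^*)$. The filtration by powers of the ideal generated by $\fu^{*(1)}$ has associated graded module $\Lambda^\bullet\fu^*\otimes S(\fu^*)^{(1)}$, and we apply $\sS$ again.
\end{proof}

Next, let $A$ be the span of $e_1,\dots,e_m$. Let $Q=M\ltimes U'$ be the parabolic subgroup of $L$ with Levi factor $M=\GL(A)\times T'$, where $T'$ is the diagonal torus on the last $n-m$ coordinates. For odd $p$ we have $A=A_1$, while for $p=2$ the $Q$-module $A$ is a quotient of $A_1$. Put
$$
Y=\sS\,C^\bullet(U_r,k).
$$
For a map $f$ with values in $S^tW\otimes W^{\otimes d}$, we denote by $\bar f$ its composition with the projection onto $S^tW\otimes S^dW$. If $p$ is odd, we always take $d=0$.

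\begin{proof}[Proof of Theorem \ref{thmRed}]
By Propositions \ref{propLevi} and \ref{propSt}, the complex $Y$ is $(r-1)$-admissible for $L$. By Proposition \ref{propLevi} again,
$$Y'=C^\bullet(U'_{r-1},Y)$$
is $(r-1)$-admissible for $M$. The algebra $k[U_r]$ is polynomial over $\GL(A_1)$, hence so is $Y$ by Section \ref{secPol}. Since $k[U'_{r-1}]$ is polynomial over $\GL(A)$, all terms of $Y'$ are polynomial over $\GL(A)$.

Let $J$ be an indecomposable projective-injective $\GL(A)$-module. We show that $J$ is $(r-1)$-admissible. Embed $J$ in some $S^\kappa A$, with $\kappa\in\ZZ^m_{\geq0}$. Since $J$ is projective, the embedding lifts to a map $J\to A^{\otimes|\kappa|}$. The three lemmas proved below now provide the following.
\begin{itemize}
\item[(1)] There are a character $\chi$ of $T'$ and a $Q$-homomorphism $\varphi:J\otimes\chi\to S^tW\otimes W^{\otimes d}$ such that $\bar\varphi$ is injective (Lemma \ref{lemmaCov}).
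\item[(2)] The map $\varphi$ is the composition of a $Q$-homomorphism $J\otimes\chi\to F$ with an $L$-homomorphism $f:F\to S^tW\otimes W^{\otimes d}$, where $F$ is an $L$-module with a Weyl filtration (Lemma \ref{lemmaInd}).
\item[(3)] There is a morphism $F\to Y[q]$ in the derived category of $L$-modules such that $\bar f$ factors through the induced map $F\to H^q(Y)$ (Lemma \ref{lemmaLift}).
\end{itemize}
The composite $J\otimes\chi\to F\to Y[q]$ is an element of $H^q(Q,Y\otimes(J\otimes\chi)^*)$. Its restriction to $U'_{r-1}$ is an $M$-homomorphism
$$
\psi:J\otimes\chi\to H^q(U'_{r-1},Y)=H^q(Y').
$$
Restricting further to the trivial group, we get a map $J\otimes\chi\to H^q(Y)$ through which $\bar\varphi$ factors. Hence $\psi$ is injective.

The module $J\otimes\chi$ is projective and injective among the $M$-modules which are polynomial over $\GL(A)$. By projectivity, $\psi$ lifts to a map into the $q$-cocycles of $Y'$. The resulting map to $Y'^q$ modulo coboundaries is injective, so by injectivity it has a left inverse. Therefore $(J\otimes\chi)[-q]$ is a direct summand of the complex $Y'$, and $J$ is $(r-1)$-admissible for $\GL(A)$.

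It follows that every projective-injective $\GL(A)$-module is $(r-1)$-admissible. This applies to the module $J_{r-2}$ of Lemma \ref{lemmaPI}. The functor attached to the Steinberg module $\St_A^*$ of $\GL(A)$ sends $J_{e+1}$ to $J_e$. Using Proposition \ref{propSt} $r-2$ times, we conclude that $J_0=S^\mu A$ is $1$-admissible.
\end{proof}

It remains to prove the three lemmas.

\begin{lemma}\label{lemmaCov}
Let $\kappa\in\ZZ^m_{\geq0}$. Put $d=0$ if $p$ is odd, and $d=|\kappa|$ if $p=2$. There are an integer $t$, a character $\chi$ of $T'$ and a $Q$-homomorphism
$$\varphi:A^{\otimes|\kappa|}\otimes\chi\to S^tW\otimes W^{\otimes d}$$
such that $\bar\varphi$ factors through an injective map on $S^\kappa A\otimes\chi$.
\end{lemma}

\begin{proof}
We regard $S(W)$ as the algebra of polynomial functions on $\prod_i\Hom(A_i,A_{i+1})$. We define $m$-dimensional $Q$-modules $C$ and $D$, together with linear maps $u:C\to D$ and $z:A\to D$ which depend polynomially on two variables $x$ and $y$.

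If $p$ is odd, let $C=A_2$ and $D=A_3$. For $x\in\Hom(A_1,A_2)$ and $y\in\Hom(A_2,A_3)$, put $u=y$ and $z=yx$.

If $p=2$, let
$$C=\mathrm{span}\{e_{m+1},\dots,e_{2m}\},\qquad D=A_2/\mathrm{span}\{e_{3m+1},\dots,e_{4m}\}.$$
For $x,y\in\Hom(A_1,A_2)$, let $x',y':A_1\to D$ be the induced maps. Put $u=y'|_C$, and let $u^{\mathrm{adj}}:D\to C$ be its adjugate with respect to the standard bases. Define
$$
z(a)=x'\big(\det(u)\,a-u^{\mathrm{adj}}y'(a)\big),\qquad a\in A_1 .
$$
This expression vanishes for $a\in C$, so $z$ is defined on $A=A_1/C$. If $u$ is invertible, the vector in parentheses is $\det(u)$ times the unique element of $a+C$ which is killed by $y'$.

In both cases $Q$ acts on $C$ and $D$ by lower triangular matrices, and $\GL(A)$ acts trivially on them. The map $u$ depends $Q$-equivariantly on $(x,y)$, and so does $z$, up to a character of $T'$. Let $c_1,\dots,c_m$ be the standard basis of $C$. For $1\leq j\leq m$ and $a\in A$, let $f_j(a)$ be the determinant formed by the first $j$ coordinates of the $j$ vectors
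$$
z(a),\ u(c_m),\ u(c_{m-1}),\ \dots,\ u(c_{m-j+2}).
$$
The group $Q$ stabilizes the span of the last $j-1$ basis vectors of $C$ and the span of the last $m-j$ basis vectors of $D$. Hence $f_j$ is a $Q$-homomorphism on $A\otimes\chi_j$ for some character $\chi_j$ of $T'$. It takes values in $S^{j+1}W$ if $p$ is odd. If $p=2$ it takes values in $S^{m+j-1}W\otimes W$, where the first factor corresponds to $y$ and the second to $x$.

Let $\varphi$ be $f_1^{\otimes\kappa_1}\otimes\dots\otimes f_m^{\otimes\kappa_m}$, followed by multiplication of the symmetric powers of $W$. Then $\bar\varphi$ sends a decomposable tensor to the product of the corresponding functions $f_j(a)$ of $(x,y)$. So it factors through $S^\kappa A\otimes\chi$, where $\chi=\sum_j\kappa_j\chi_j$.

To prove injectivity, fix $y$ such that $u(c_{m+1-j})$ is the $j$-th basis vector of $D$ for all $j$. For $p=2$ we also require $y'(e_1)=\dots=y'(e_m)=0$. Then $f_j(a)$ is, up to sign, the $j$-th coordinate of $z(a)$. As $x$ varies, $z$ runs over all of $\Hom(A,D)$. Thus our map specializes, up to sign, to the inclusion of $S^\kappa A$ in $k[\Hom(A,D)]=S(A)^{\otimes m}$.
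\end{proof}

\begin{lemma}\label{lemmaInd}
Let $N$ be a finite-dimensional $M$-module with a good filtration and a Weyl filtration. Suppose that $N$ embeds, as a $Q$-module, in an $L$-module. Then $F=(\ind_Q^LN^*)^*$ has a Weyl filtration. Every $Q$-homomorphism from $N$ to a finite-dimensional $L$-module is the composition of the canonical map $N\to F$ with an $L$-homomorphism.
\end{lemma}

\begin{proof}
The second statement is Frobenius reciprocity. Let $\Delta_M(\nu)$ occur in a Weyl filtration of $N$, and let $\nu'$ be its lowest weight. Comparing characters, we see that $\nabla_M(\nu)$ occurs in a good filtration of $N$. So there is a non-zero map $\Delta_M(\nu)\to N$. The lowest weight vector generates $\Delta_M(\nu)$, hence its image is non-zero. This image is a $(B\cap L)$-eigenvector of weight $\nu'$ in an $L$-module, so $-\nu'$ is dominant for $L$.

Thus $N^*$ is filtered by modules $\nabla_M(-\nu')$ with $-\nu'$ dominant for $L$. By Kempf's theorem, $\ind_Q^LN^*$ has a good filtration.
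\end{proof}

\begin{lemma}\label{lemmaLift}
Let $t,d\geq0$, with $d=0$ if $p$ is odd, and put $q=\ell+2t+d$. There is an $L$-homomorphism $\pi:H^q(Y)\to S^tW\otimes S^dW$ with the following property. Let $F$ be a finite-dimensional $L$-module with a Weyl filtration, and let $f:F\to S^tW\otimes W^{\otimes d}$ be an $L$-homomorphism. Then there is a morphism $F\to Y[q]$ in the derived category of $L$-modules such that the induced map $F\to H^q(Y)$, followed by $\pi$, equals $\bar f$.
\end{lemma}

\begin{proof}
Suppose first that $d=0$. Let $\pi$ be the restriction map $H^q(Y)\to\sS H^q(U_1,k)=S^t(\fu^*)$, followed by the projection onto $S^tW$. We may assume that $F$ has pure height $t$, since $f$ vanishes on the summands of other heights.

Consider the Lyndon--Hochschild--Serre spectral sequence
$$
E_2^{a,b}=H^a(P,K^b\otimes F^*)\Rightarrow H^{a+b}(P,\St\otimes F^{*(1)}),\qquad K^b=H^b(P_1,\St)^{(-1)}.
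$$
As an $L$-module, $K^b=\sS H^b(U_1,k)$, which is given by Proposition \ref{propU1}. We claim that
\begin{equation}\label{eqLine}
E_2^{a,\ell+2j}=0\quad\text{for } a>t-j .
\end{equation}

The $P$-module $K^{\ell+2j}$ is filtered by the parts $K_h$ of $S^j(\fu^*)$ of height $h\geq j$. By (\ref{eqHoch}),
$$
H^a(P,K_h\otimes F^*)=H^a(L,C^\bullet(U,k)_{t-h}\otimes K_h\otimes F^*),
$$
where the subscript denotes the part of height $t-h$. The map $v\mapsto v-1$ identifies $U$ with $\fu$ equivariantly for $L$, so $k[U]\cong S(\fu^*)$. Hence all terms of the complex on the right have good filtrations, and its hypercohomology is the cohomology of its $L$-invariants. The augmentation ideal of $k[U]$ has positive heights, so this complex vanishes in degrees greater than $t-h$. This proves (\ref{eqLine}).

Now $q=\ell+2t$. The only possibly non-zero targets of differentials leaving position $(0,q)$ are the positions $(2c+1,\ell+2(t-c))$ with $c\geq1$. They vanish by (\ref{eqLine}), because $2c+1>c$. Therefore restriction to $P_1$ gives a surjection
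$$
H^q(P,\St\otimes F^{*(1)})\to\Hom_P(F,K^q).
$$
The module $S^tW$ is the part of lowest height of $K^q$. So it is a $P$-submodule with trivial action of $U$, and $f\in\Hom_P(F,K^q)$. By (\ref{eqHoch}) and (\ref{eqS}), a preimage of $f$ is an element of $H^q(L,\sS C^\bullet(U,k)\otimes F^*)$, that is, a morphism $F\to\sS C^\bullet(U,k)[q]$. Composing it with restriction from $U$ to $U_r$ gives the required morphism.

Now let $p=2$ and let $d$ be arbitrary. Here $\fu^*=W$, and Proposition \ref{propU}(ii) gives
$$
H^\bullet(Y)=\sS(S(W))\otimes S(W)\otimes S(W^{(1)})\otimes\dots\otimes S(W^{(r-2)}).
$$
The factor $S(W)$ is present because $r\geq2$. Let $\pi$ be the projection onto the summand $\sS(S^{\ell+2t}W)\otimes S^dW=S^tW\otimes S^dW$. For $d=0$ this agrees with the previous definition.

Cup product with the cocycles in $W^{(1)}\subset k[U_r]$ is a map of complexes of $L$-modules $C^\bullet(U_r,k)\otimes W^{(1)}\to C^\bullet(U_r,k)[1]$. Applying $\sS$, we get a map $Y\otimes W\to Y[1]$, which on cohomology is multiplication in the factor $S(W)$.

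Regard $f$ as a map $F\otimes(W^*)^{\otimes d}\to S^tW$. Its source has a Weyl filtration, so the first part of the proof applies and yields a morphism $F\to Y[\ell+2t]\otimes W^{\otimes d}$. Its composition with $d$ cup products has the required property.
\end{proof}

\section{Counterexamples to Donkin's conjecture}\label{secCounter}

\subsection{Tensor products for $\GL_3$}
In this subsection $G=\GL_3$, $V=k^3$, and $P=L\ltimes U$ is the parabolic subgroup with $L=\GL_2\times\GL_1$. Let $\delta$ be the determinant of $\GL_2$, and let $\varepsilon$ be the natural character of $\GL_1$. The $P$-module $V$ has a submodule $\varepsilon$ with two-dimensional quotient $V_2$, and $\fu^*=V_2\otimes\varepsilon^{-1}$. All congruences are modulo $p$.

We use the exact functor $I=\ind_P^{G_1P}$. It satisfies $H^\bullet(G_1,I(N))=H^\bullet(P_1,N)$, and $E\otimes I(N)=I(E\otimes N)$ for a $G$-module $E$. For $a,b\in\ZZ$ put
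$$
\Sigma(a,b)=S^{p-1}V_2\otimes\delta^{a-1}\otimes\varepsilon^{b},\qquad Z(a,b)=I(\Sigma(a,b)).
$$
Thus $\Sigma(a,b)=\nabla_L(\lambda)$ with $\lambda+(2,1,0)=(a+p,a,b)$. We need the following standard facts (see \cite[I.8, II.9, II.10.2]{J1}).
\begin{itemize}
\item Over $G_1$ we have $Z(a,b)\cong\ind_{B_1}^{G_1}\lambda$. If $a\equiv b$, this is a Steinberg module, and so it is projective.
\item $I(N)^*\cong I(N^*\otimes\delta^{p-1}\otimes\varepsilon^{2-2p})$. In particular $Z(0,1)^*\cong Z(2,1-2p)$.
\item Call the multiset of residues of the entries of $\nu+(2,1,0)$ the \textit{class} of a weight $\nu$. By the linkage principle, a $G_1P$-module is the direct sum of its components of the various classes, and only the class $\{2,1,0\}$ contributes to $G_1$-cohomology. For an $L$-module $N$, every class occurring in $I(N\otimes\Sigma(a,b))$ has the form $\{a+\nu_1,a+\nu_2,b+\nu_3\}$, where $\nu$ is a weight of $N$.
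\end{itemize}
We apply the last fact to the layers of a $G$-module under its $P$-stable filtration by the value of $\nu_3$.

For a finite-dimensional $G_1P$-module $N$ and $i\in\ZZ$, let $\wH^i(N)$ denote the Tate cohomology of $G_1$ with coefficients in $N$. To compute it, take a resolution of $k$ by $G$-modules which are projective over $G_1$, and splice it with its dual. Thus $\wH^i(N)$ is a $P/P_1$-module, and it equals $H^i(G_1,N)$ for $i>0$. Since the integral of $G_1$ is two-sided and $G$-invariant, Tate duality
\begin{equation}\label{eqTate}
\wH^{-i-1}(N)\cong\wH^i(N^*)^*
\end{equation}
is an isomorphism of $P/P_1$-modules.

\begin{lemma}\label{lemmaShift}
Let $b\equiv a+1$, let $E$ be a finite-dimensional $G$-module, and let $i\in\ZZ$. Then $\wH^{i-1}(E\otimes Z(a+1,b-p+1))$ is a direct summand of
$$\wH^i(E\otimes V\otimes S^{p-2}V^*\otimes Z(a,b)).$$
\end{lemma}

\begin{proof}
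Put $Z'=I(V_2\otimes\Sigma(a,b))$. The module $V\otimes Z(a,b)$ is filtered by $Z(a,b+1)$ and $Z'$. Their classes $\{a,a,a+2\}$ and $\{a,a+1,a+1\}$ are different. Hence $Z'$ is a direct summand of $V\otimes Z(a,b)$.

The $P$-module $\Lambda^2V$ has the submodule $V_2\otimes\varepsilon$ with quotient $\delta$. This gives an exact sequence
$$
0\to Z'\to\Lambda^2V\otimes Z(a,b-1)\to Z(a+1,b-1)\to0 .
$$
The middle term is projective over $G_1$, because $b-1\equiv a$. So for every finite-dimensional $G$-module $E'$,
$$
\wH^i(E'\otimes Z')\cong\wH^{i-1}(E'\otimes Z(a+1,b-1)).
$$

We take $E'=E\otimes S^{p-2}V^*$. It remains to see that $Z(a+1,b-p+1)$ is a direct summand of $S^{p-2}V^*\otimes Z(a+1,b-1)$. The weights of $S^{p-2}V^*$ are $-(i_1,i_2,i_3)$, with non-negative $i_1,i_2,i_3$ of sum $p-2$. They give the classes $\{a+1-i_1,a+1-i_2,a-i_3\}$. The residue $a+1$ occurs twice in such a class only if $i_1=i_2=0$. Hence the layer belonging to the weight $(0,0,2-p)$ splits off, and this layer is $Z(a+1,b-p+1)$.
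\end{proof}

\begin{lemma}\label{lemmaNeg}
For $j\geq0$, the restriction of $\wH^{-2j-2}(S^{p-2}V^*\otimes Z(0,1))^{(-1)}$ to $\SL_2\subset L$ is the Weyl module $\Delta(j)$.
\end{lemma}

\begin{proof}
By (\ref{eqTate}), the module in question is dual to
$$H^{2j+1}(G_1,S^{p-2}V\otimes Z(2,1-2p))^{(-1)}.$$
A weight $(i_1,i_2,i_3)$ of $S^{p-2}V$ gives the class $\{2+i_1,2+i_2,1+i_3\}$, which contains the residue $1$ only if $i_3=0$. So only the layer $S^{p-2}V_2$ contributes to cohomology. Put $N=S^{p-2}V_2\otimes\Sigma(2,1-2p)$. This module is injective over $L_1$ and trivial over $U$. Therefore
$$
H^{2j+1}(G_1,S^{p-2}V\otimes Z(2,1-2p))=H^{2j+1}(P_1,N)=(N\otimes H^{2j+1}(U_1,k))^{L_1}.
$$

Since $U$ is abelian of dimension $2$, Proposition \ref{propU} gives $H^{2j+1}(U_1,k)\cong\fu^*\otimes S^j(\fu^*)^{(1)}$ for all $p$. The module $S^{p-2}V_2\otimes V_2$ has $S^{p-1}V_2$ as a composition factor exactly once. For $p>2$ its other composition factor is $S^{p-3}V_2\otimes\delta$. It follows that
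$$
(N\otimes\fu^*)^{L_1}=(S^{p-1}V_2\otimes S^{p-1}V_2\otimes\delta\otimes\varepsilon^{-2p})^{L_1}=\delta^p\otimes\varepsilon^{-2p}.
$$
After untwisting, the cohomology group is thus $S^jV_2$ tensored with a character. Its dual restricts to $\Delta(j)$.
\end{proof}

\begin{prop}\label{propGL3}
Let $s=2gp+3$. The $\GL_3$-module $V^{\otimes s}\otimes(S^{p-2}V)^{\otimes(2s+2)}$ is not $1$-admissible.
\end{prop}

\begin{proof}
The module $S^{p-2}V\otimes S^{p-2}V$ has a good filtration with factors $\nabla(p-2+j,p-2-j,0)$, for $0\leq j\leq p-2$. Their classes are $\{j,-1-j,0\}$, and the residue $0$ occurs twice only for $j=0$. Hence $\nabla(p-2,p-2,0)=S^{p-2}V^*\otimes\det^{p-2}$ is a direct summand. So it suffices to show that
$$E=V^{\otimes s}\otimes(S^{p-2}V^*)^{\otimes(s+1)}$$
is not $1$-admissible.

Put $a=-s$ and $b=1+s(p-1)$, so that $b\equiv a+1$. The substitution $(a,b)\mapsto(a+1,b-p+1)$ preserves this congruence and leads to $(0,1)$ in $s$ steps. Applying Lemma \ref{lemmaShift} $s$ times, we find that
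$$H^1(P_1,E\otimes\Sigma(a,b))=\wH^1(E\otimes Z(a,b))$$
has the direct summand $\wH^{1-s}(S^{p-2}V^*\otimes Z(0,1))$. We have $1-s=-2gp-2$. By Lemma \ref{lemmaNeg}, the untwisted summand restricts to the $\SL_2$-module $\Delta(gp)$.

By \cite{P}, the $\SL_2$-module $\Delta(gp)$ has good filtration dimension $g$. (For $g=1$ we only need the elementary fact that $\Delta(p)\not\cong\nabla(p)$.) So the $L$-module $H^1(P_1,E\otimes\Sigma(a,b))^{(-1)}$ has good filtration dimension at least $g$. By Proposition \ref{propLevi}, $E$ is not $1$-admissible.
\end{proof}

\subsection{Groups of large rank}
Recall the numbers $n(p,g)$ from (\ref{eqRank}).

\begin{thm}\label{thmMain}
Let $p$ be any prime, let $r\geq2$ and let $g\geq1$. Let $G$ be a reductive group with simply connected derived group, whose Dynkin diagram contains a subdiagram of type $A_{n(p,g)-1}$. Then there are a dominant weight $\lambda$ and an integer $i$ such that
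$$
\gfd\big(H^i(G_r,\nabla(\lambda))^{(-r)}\big)\geq g .
$$
In particular, {\rm(\ref{eqD})} fails for every $r\geq2$ for the groups $\GL_n$, $\SL_n$, $\mathrm{Sp}_{2n}$, $\mathrm{Spin}_{2n}$ and $\mathrm{Spin}_{2n+1}$, where $n\geq28$ if $p=2$, and $n\geq p(6p+11)$ if $p$ is odd.
\end{thm}

\begin{proof}
Put $n=n(p,g)$, and suppose that $k$ is $r$-admissible for $G$. We first pass to $\GL_n$. Let $P=L\ltimes U$ be a parabolic subgroup such that $L$ has derived group $\SL_n$. The module $k$ in degree zero is a direct summand of $C^\bullet(U_r,k)$. So $k$ is $r$-admissible for $L$ by Proposition \ref{propLevi}.

For any reductive group $H$ with derived group $H'$, decomposition under the diagonalizable group $H_r/H'_r$ gives an isomorphism of $H'$-modules
$$
H^i(H'_r,\nabla(\lambda))\cong\bigoplus_\chi H^i(H_r,\nabla(\lambda+\chi)).
$$
Here $\chi$ runs over representatives of the characters of $H$ modulo $p^r$. Thus $k$ is $r$-admissible for $H$ if and only if it is $r$-admissible for $H'$. Applying this to $L$ and to $\GL_n$, we see that $k$ is $r$-admissible for $\GL_n$.

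Let $s=2gp+3$. If $p$ is odd, let $m=3s+2$, and let $\mu$ have $s$ entries equal to $1$ and $2s+2$ entries equal to $p-2$. Then $n=pm$. If $p=2$, let $m=s$ and $\mu=(1,\dots,1)$. Then $n=4m$. In both cases Theorem \ref{thmRed} shows that $S^\mu(k^m)$ is $1$-admissible for $\GL_m$.

Finally, consider the parabolic subgroup of $\GL_m$ with Levi factor $(\GL_1)^{m-3}\times\GL_3$, and let $U''$ be its unipotent radical. By Proposition \ref{propLevi}, the complex $C^\bullet(U''_1,S^\mu(k^m))$ is $1$-admissible. Each weight of a term of positive degree is the sum of a weight with non-negative entries and of one or more positive roots outside the Levi factor. So, for some $j\leq m-3$, its first $j$ entries have positive sum. The part of the complex fixed by $(\GL_1)^{m-3}$ therefore lies in degree zero, and it equals
$$
V^{\otimes s}\otimes(S^{p-2}V)^{\otimes(2s+2)},\qquad V=k^3 .
$$
Hence this module is $1$-admissible for $\GL_3$, which contradicts Proposition \ref{propGL3}.
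\end{proof}

Conjecture (\ref{eqD}) would imply that restriction identifies $\Ext^i_G(\Delta(\nu)^{(r)},\nabla(\lambda))$ with $\Hom_G(\Delta(\nu),H^i(G_r,\nabla(\lambda))^{(-r)})$, and this is how it is used in \cite{BNP3}. That consequence fails as well.

\begin{coro}
Let $G$ and $r$ be as in Theorem \ref{thmMain}, with $g=1$. There are dominant weights $\lambda,\nu$ and a non-zero class in $\Ext_G^\bullet(\Delta(\nu)^{(r)},\nabla(\lambda))$ whose restriction to $G_r$ is zero.
\end{coro}

\begin{proof}
Take $\lambda$ as in the theorem, and put $N^b=H^b(G_r,\nabla(\lambda))^{(-r)}$. Let $i$ be minimal such that $N^i$ has no good filtration. By \cite[II.4.16]{J1} there is a $\nu$ with $\Ext^1_G(\Delta(\nu),N^i)\neq0$. In the spectral sequence
$$E_2^{a,b}=\Ext_G^a(\Delta(\nu),N^b)\Rightarrow\Ext_G^{a+b}(\Delta(\nu)^{(r)},\nabla(\lambda))$$
the terms with $a>0$ and $b<i$ vanish. Hence $E_2^{1,i}$ survives, and it gives non-zero classes in the kernel of restriction.
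\end{proof}

{\bf Remark.} For $G=\GL_n$ and fixed $r$, the rank in Theorem \ref{thmMain} must tend to infinity with $g$. Indeed, let $R=\bigoplus_\lambda\nabla(\lambda)$. By \cite{FS}, $H^\bullet(G_r,R)^{(-r)}$ is a finite module over $S(\mathfrak{gl}_n^*)^{\otimes r}\otimes R$. This is a finitely generated algebra with a good filtration, and by \cite{SK} finite equivariant modules over such algebras have finite good filtration dimension.

\end{document}
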